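\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Faithful modules of graded nilpotent Lie algebras\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a positively graded Lie algebra of dimension~$n$ over an arbitrary field has a faithful module of dimension at most $n^{(\sqrt2+o(1))\sqrt n}$. The content of the result lies in positive characteristic, where a grading need not give a non-singular derivation and the published bounds are exponential in~$n$. The modules are induced from a subalgebra that contains nearly all elements of small degree and no element of large degree. This subalgebra is found inside the radical of an alternating form of maximal rank. We also give a polynomial bound when the degrees of the central elements are not divisible by a large power of the characteristic.
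\end{abstract}

\section{Introduction}

By the theorem of Ado and Iwasawa (\cite{iwasawa}), every finite-dimensional Lie algebra $L$ has a faithful finite-dimensional module. Let $\mu(L)$ denote the smallest dimension of such a module. Estimating $\mu(L)$ in terms of $n=\dim L$ is an old problem, which is already difficult for nilpotent algebras. If $L$ is nilpotent of class~$c$, then Birkhoff's construction (\cite{birkhoff}) gives $\mu(L)\leq 1+n+\cdots+n^{c+1}$. Burde (\cite{burde}, \cite{burde2}) refined the count and obtained $\mu(L)\leq 3\cdot 2^n/\sqrt n$ for every class. This result is stated in characteristic~0, but the count does not depend on the field. Further constructions and estimates in characteristic~0 can be found in \cite{beg}, \cite{bm} and \cite{moens}, and Benoist (\cite{benoist}) showed that $\mu(L)$ can exceed $n+1$. In characteristic~$p$, Barnes (\cite{barnes}) proved that $\mu(L)\leq p^{n^2-1}$ for every Lie algebra.

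The theory of nilpotent Lie algebras is sensitive to the characteristic. This is visible already in dimension~6, in the classification over arbitrary fields by Cical\`o, de~Graaf and Schneider (\cite{cgs}). For the invariant $\mu$ it shows in the role of gradings. In this paper a Lie algebra $L$ is called {\em graded} if
\[L=L_1\oplus L_2\oplus\cdots\quad\mbox{with}\quad [L_i,L_j]\subseteq L_{i+j}.\]
We do not require that $L_1$ generate $L$, and the degrees that occur may be arbitrarily large. A finite-dimensional graded algebra is nilpotent. Examples are the free nilpotent Lie algebras, the nilradicals of parabolic subalgebras, and the Lie algebras formed by the lower central factors of finite groups of prime exponent.

In characteristic~0, multiplication by $i$ on $L_i$ is a non-singular derivation $D$, and $L\rtimes\langle D\rangle$ is a faithful $L$-module of dimension $n+1$. In characteristic~$p$ this module is not faithful if the center has a non-zero element whose degree is divisible by~$p$. As far as we know, no published bound for graded algebras in characteristic~$p$ is subexponential in~$n$. Our main result gives such a bound, and it is the same for all fields.

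\begin{thm}\label{main}
Let $L$ be a graded Lie algebra of dimension $n\geq1$ over an arbitrary field, and set $k=\lceil\sqrt{2n}\,\rceil$. Then
\[\mu(L)\leq n\,(1+\log_2 n)\binom{n+k}{k}^2.\]
In particular, $\mu(L)\leq n^{(\sqrt2+o(1))\sqrt n}$, uniformly in the field and in the grading.
\end{thm}

Thus, up to a constant factor in the exponent, one can replace the class in Birkhoff's bound by $\sqrt n$, although the class itself can be as large as $n-1$. The difficult algebras are those that have both a large class and many basis elements of small degree. For these, a truncation of the universal enveloping algebra by degree is exponentially large. We show that nearly all of the elements of small degree can be put into a subalgebra that lies entirely below a prescribed degree (Proposition~\ref{subalg}). In the module induced from this subalgebra they no longer contribute to the dimension.

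Two ingredients are taken from earlier work. Faithful modules are obtained as quotients of the enveloping algebra by left ideals in \cite{beg} and \cite{bm}, and our count of monomials is of the kind used in \cite{burde} and \cite{moens}. Lemma~\ref{formlemma} is the linear algebra behind the theorem of Duflo and Vergne (\cite{dv}) that the stabilizer of a regular linear form is abelian. What is new is its application to the linear forms that are supported on a short interval of degrees.

When the degrees of the central elements are not highly divisible by $p$, the argument with the derivation $D$ can be repaired, and it gives a better bound.

\begin{thm}\label{second}
Let $L$ be a graded Lie algebra of dimension $n\geq 1$ over a field of characteristic~$p$. Let $q$ be the largest power of $p$ that divides the degree of some non-zero homogeneous central element. Then
\[\mu(L)\leq\binom{n+q+1}{q}.\]
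\end{thm}

For instance, if $L$ is generated by $L_1$ and has class less than $p^2$, then $q\leq p$, and so $\mu(L)=O(n^p)$.

These results fall short of determining the growth of $\mu$. We prove no lower bound, and we do not claim that the exponent $\sqrt n$ is optimal. The grading is also essential to the proof of Proposition~\ref{subalg}, so nilpotent algebras without a grading are not covered.

The paper is organized as follows. Section~\ref{method} describes the modules that we use and estimates their dimension. Section~\ref{forms} contains the fact about alternating forms that we need. In Section~\ref{constr} we construct the subalgebra and prove the two theorems.

\section{A summary of the method}\label{method}

Let $L$ be a graded Lie algebra of dimension $n\geq 1$ over a field $\F$. For real numbers $a\leq b$ we write
\[L_{<a}=\bigoplus_{i<a}L_i\quad\mbox{and}\quad L_{[a,b)}=\bigoplus_{a\leq i<b}L_i.\]
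A subspace is {\em graded} if it is spanned by homogeneous elements. The terms $L^i$ of the lower central series and the center $C(L)$ are graded subspaces. The class of $L$ is denoted by $c$, and we have $c\leq n$. The universal enveloping algebra $U$ of $L$ inherits a grading from $L$.

We treat one degree $T$ at a time. Given a graded subalgebra $P$ that has no component of degree $T$, we induce the trivial $P$-module to $L$ and truncate the result. The next lemma shows that the size of this module is controlled by the elements of small degree that lie outside $P$.

\begin{lem}\label{modlemma}
Let $T$ and $k$ be positive integers, and set $x=T/k$. Suppose that $P$ is a graded subalgebra of $L$ with $P\cap L_T=0$, and let $d$ be the codimension of $P\cap L_{<x}$ in $L_{<x}$. Then there is an $L$-module $M$ with
\[\dim M\leq\binom{n+d}{d}\binom{n+k}{k}\]
on which every element of $L$ with non-zero component in $L_T$ acts non-trivially.
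\end{lem}

\begin{proof}
A subspace and a chain of subspaces of a finite-dimensional vector space always have a common adapted basis. Applying this in each $L_i$, we find a homogeneous basis $b_1,\ldots,b_n$ of $L$ that contains a basis of $P$ and a basis of every $L^i$. We number it so that $b_{m+1},\ldots,b_n$ is the basis of $P$. The {\em weight} of $b_j$ is the largest $i$ such that $b_j\in L^i$.

By the Poincar\'e--Birkhoff--Witt theorem, the monomials $b_1^{e_1}\cdots b_n^{e_n}$ form a basis of $U$. The degree and the weight of a monomial are the sums of the degrees and of the weights of its factors. Consider the following subspaces of $U$:
\begin{itemize}
\item[] $N_1$, spanned by the monomials of degree greater than $T$;
\item[] $N_2$, spanned by the monomials of weight greater than $c$;
\item[] $N_3$, spanned by the monomials that have a factor in $P$.
\end{itemize}
Clearly $N_1$ is an ideal. The product $[b_i,b_j]$ is a linear combination of basis elements whose weight is at least the sum of the weights of $b_i$ and $b_j$. Hence reordering the factors of a product never lowers the weight, and $N_2$ is an ideal too. Since $P$ is a subalgebra and its basis elements come last, $N_3$ is the left ideal $UP$.

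Set $M=U/(N_1+N_2+N_3)$. This is a graded $L$-module. It has a basis formed by the monomials in $b_1,\ldots,b_m$ of degree at most $T$ and of weight at most $c$. As $P\cap L_T=0$, each $b_j$ of degree $T$ is one of these monomials. Therefore, if $u\in L$ has a non-zero component in $L_T$, then $u\cdot1$ has a non-zero component of degree $T$ in $M$.

It remains to count the basis monomials. Exactly $d$ of the elements $b_1,\ldots,b_m$ have degree less than $x$. A basis monomial has at most $c\leq n$ factors of this kind, since each factor has weight at least~1. This leaves at most $\binom{n+d}{d}$ possibilities for their exponents. Every other factor has degree at least $x=T/k$, and so there are at most $k$ such factors. This leaves at most $\binom{n+k}{k}$ possibilities for the remaining exponents.
\end{proof}

By Lemma~\ref{modlemma}, it is enough to find a subalgebra $P$ for which both $k$ and $d$ are of order $\sqrt n$. Note that $L_{<x}$ itself may have dimension close to $n$, and may generate the whole of $L$.

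\section{Vector spaces with forms}\label{forms}

Let $f$ be an alternating bilinear form on a finite-dimensional vector space $V$ over $\F$. Its {\em radical} is the subspace
\[f^\perp=\{u\in V\mid f(u,v)=0\mbox{ for all }v\in V\},\]
and its {\em rank} is the codimension of $f^\perp$. The restriction of $f$ to any complement of $f^\perp$ is non-singular. The following lemma is well known. We include a proof that is valid in every characteristic.

\begin{lem}\label{formlemma}
Suppose that $|\F|>\dim V$. Let $\mathcal B$ be a linear space of alternating bilinear forms on $V$, and let $f$ have maximal rank in $\mathcal B$. Then $g(u,v)=0$ for all $g\in\mathcal B$ and all $u,v\in f^\perp$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $f$. We may assume that $f^\perp\neq0$, so that $r+1\leq\dim V$. Choose a basis $v_1,\ldots,v_r$ of a complement of $f^\perp$, and let $\delta\neq0$ be the Gram determinant of $f$ with respect to this basis. (If $r=0$, then $\delta=1$.)

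Fix $g\in\mathcal B$ and $u,v\in f^\perp$. Form the matrix of values of $f+\lambda g$ whose rows are indexed by $v_1,\ldots,v_r,u$ and whose columns are indexed by $v_1,\ldots,v_r,v$. Its determinant $\Delta(\lambda)$ is a polynomial in $\lambda$ of degree at most $r+1$. For every $\lambda\in\F$ the form $f+\lambda g$ has rank at most $r$, and so $\Delta(\lambda)=0$. As $|\F|>r+1$, it follows that $\Delta$ is the zero polynomial.

Since $u,v\in f^\perp$, all entries in the last row and in the last column are divisible by $\lambda$. Hence the coefficient of $\lambda$ in $\Delta$ is $\delta\,g(u,v)$, and we conclude that $g(u,v)=0$.
\end{proof}

We shall apply this lemma to coboundaries of a Lie algebra, that is, to forms $f(u,v)=\nu([u,v])$ where $\nu:L\rightarrow\F$ is linear. For such a form the Jacobi identity gives
\[f([u,v],w)=f(u,[v,w])-f(v,[u,w]).\]
Therefore the radical of a coboundary is a subalgebra of $L$.

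\section{The construction of the modules}\label{constr}

We keep the notation of Section~\ref{method}.

\subsection*{The subalgebra}

The following proposition is the main step. Its point is that the codimension on the left is bounded by the dimension of a single interval of degrees, whose position we are free to choose.

\begin{prop}\label{subalg}
Suppose that $|\F|>n$, and let $x$ and $y$ be real numbers with $0<x\leq y$. Then $L$ has a graded subalgebra $P\subseteq L_{<y}$ such that
\[\dim L_{<x}-\dim(P\cap L_{<x})\leq\dim L_{[y-x,\,y+x)}.\]
\end{prop}

\begin{proof}
Set $W=L_{[y,\,y+x)}$, and let $\pi:L\rightarrow W$ be the projection along the other homogeneous components. Let $\mathcal B$ be the linear space of the forms
\[(u,v)\mapsto\varphi(\pi([u,v]))\quad\mbox{with }\varphi\in W^*.\]
Choose $f\in\mathcal B$ of maximal rank, and set $R=f^\perp$. As $f$ is a coboundary, $R$ is a subalgebra. By Lemma~\ref{formlemma}, every form in $\mathcal B$ vanishes on $R\times R$. In other words,
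\begin{equation}\label{gap}
\pi([u,v])=0\quad\mbox{for all }u,v\in R.
\end{equation}

First we show that $R$ contains most of $L_{<x}$. Let $u\in L_{<x}$, and let $v$ be homogeneous of degree $i$. If $i<y-x$, then $[u,v]\in L_{<y}$. If $i\geq y+x$, then all components of $[u,v]$ have degree greater than $y+x$. In both cases $f(u,v)=0$. Hence $u\in R$ if and only if $f(u,v)=0$ for all $v\in L_{[y-x,\,y+x)}$. Setting $X=R\cap L_{<x}$, we obtain
\begin{equation}\label{codim}
\dim L_{<x}-\dim X\leq\dim L_{[y-x,\,y+x)}.
\end{equation}

Let $Q$ be the subalgebra generated by $X$, so that $Q\subseteq R$. We claim that $Q\subseteq L_{<y}$. The algebra $Q$ is spanned by the left-normed products of elements of $X$, and we argue by induction on the length of such a product. The products of length~1 lie in $L_{<x}\subseteq L_{<y}$. Suppose that a product $w$ lies in $L_{<y}$, and let $u\in X$. Then
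\[[w,u]\in L_{<y+x}=L_{<y}\oplus W.\]
Since $w,u\in R$, the component of $[w,u]$ in $W$ is zero by~\eqref{gap}. Thus $[w,u]\in L_{<y}$, which proves the claim.

The subalgebra $Q$ need not be graded. Define the {\em leading term} of a non-zero element of $L$ as its non-zero homogeneous component of largest degree, and let $P$ be the span of the leading terms of the non-zero elements of $Q$. Then $P$ is a graded subspace of $L_{<y}$. If $u,v\in Q$ have leading terms $u',v'$, then $[u',v']$ is either zero or the leading term of $[u,v]$. Hence $P$ is a subalgebra.

Finally, Gaussian elimination gives a basis of $X$ whose leading terms are linearly independent. These leading terms lie in $P\cap L_{<x}$, and so $\dim(P\cap L_{<x})\geq\dim X$. The required inequality now follows from~\eqref{codim}.
\end{proof}

\subsection*{The general bound}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Assume first that $|\F|>n$. Fix a degree $T$ with $L_T\neq0$, and set $x=T/k$. Every degree lies in at most two of the intervals
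\[[(j-1)x,\,(j+1)x)\quad\mbox{with }j=1,\ldots,k.\]
Hence there is some $j\in\{1,\ldots,k\}$ such that
\[\dim L_{[(j-1)x,\,(j+1)x)}\leq\frac{2n}{k}\leq k.\]
We apply Proposition~\ref{subalg} with $y=jx$, noting that $x\leq y\leq T$. It gives a graded subalgebra $P$ such that $P\cap L_T=0$ and $P\cap L_{<x}$ has codimension $d\leq k$ in $L_{<x}$. By Lemma~\ref{modlemma}, there is a module $M_T$ of dimension at most $\binom{n+k}{k}^2$ on which every element with non-zero component in $L_T$ acts non-trivially.

There are at most $n$ degrees $T$ with $L_T\neq0$, and the direct sum of the corresponding modules $M_T$ is faithful. Thus
\[\mu(L)\leq n\binom{n+k}{k}^2.\]

Now suppose that $|\F|\leq n$. Let $\E$ be the extension of $\F$ of degree $e=1+\lfloor\log_2n\rfloor$, so that $|\E|\geq2^e>n$. The first part of the proof applies to the graded Lie algebra $L\otimes_\F\E$ over $\E$. A faithful module for this algebra, viewed as a vector space over $\F$, is a faithful $L$-module, and its dimension is multiplied by~$e$. This proves the stated inequality over every field.

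For the last assertion, the standard estimate for binomial coefficients gives
\[\log\binom{n+k}{k}\leq k\left(1+\log\frac{n+k}{k}\right)=\frac12\sqrt{2n}\,\log n+O(\sqrt n).\]
Therefore $\log\mu(L)\leq\sqrt{2n}\,\log n+O(\sqrt n)$, with an absolute implied constant.
\end{proof}

\subsection*{Central degrees with small $p$-part}

In this case we replace the derivation $D$ by an automorphism that is defined over a ring with nilpotent elements.

\begin{proof}[Proof of Theorem~$\ref{second}$]
Let $A=\F[\varepsilon]/(\varepsilon^{q+1})$ and $t=1+\varepsilon$. Define a linear map $\theta:L\rightarrow A\otimes L$ by $\theta(u)=t^iu$ for $u\in L_i$. As $L$ is graded, $\theta$ is a homomorphism of Lie algebras. Left and right multiplications commute, and so the rule
\[u\cdot w=\theta(u)w-wu\quad\mbox{for }u\in L,\ w\in A\otimes U\]
makes $A\otimes U$ an $L$-module. For $u\in L_i$ it reads
\begin{equation}\label{action}
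u\cdot w=[u,w]+(t^i-1)uw.
\end{equation}

Let $U^{(j)}$ be the span of the products of at most $j$ elements of $L$. We have $\dim U^{(j)}=\binom{n+j}{j}$ and $[L,U^{(j)}]\subseteq U^{(j)}$. Since $t^i-1$ is divisible by $\varepsilon$, equation~\eqref{action} shows that
\[M=\bigoplus_{j=0}^q\varepsilon^jU^{(j)}\]
is a submodule. Its dimension is $\sum_{j=0}^q\binom{n+j}{j}=\binom{n+q+1}{q}$.

Let $z$ be a non-zero element of $C(L)$, with homogeneous components $z_i$. These components are central, and $z\cdot1=\sum_i(t^i-1)z_i$. Choose $i$ with $z_i\neq0$, and write $i=q'm$, where $q'$ is a power of $p$ and $m$ is prime to $p$. Then $q'\leq q$, and
\[t^i-1=(1+\varepsilon^{q'})^m-1\equiv m\varepsilon^{q'}\pmod{\varepsilon^{q'+1}}.\]
Hence $t^i-1\neq0$ in $A$, and $z\cdot1\neq0$. The kernel of the action of $L$ on $M$ is therefore an ideal that meets $C(L)$ trivially. As $L$ is nilpotent, this ideal is zero, and $M$ is faithful.
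\end{proof}

\end{document}
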